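# Line of optimal performance in image restoration at finite valency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restoration of an Ising image sent through a Gaussian channel, on an arbitrary regular graph of valency $z$. Nishimori and Wong showed that the overlap with the original image is maximized at the true parameters. In mean-field systems they found a whole line of maxima, extending to zero temperature, and left open whether it exists in finite dimensions. We prove that it does not exist at any finite valency. Every incorrect choice of parameters loses at least $c/z$ in overlap, uniformly in the size and shape of the graph. This includes zero-temperature restoration, however its field is tuned. Below the mean-field critical temperature of the source we prove matching upper and lower bounds, which show that the line becomes a ridge of width $z^{-1/2}$. On the hypercubic lattice we obtain the exact coefficient of $1/z$ as the dimension grows.

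## I. INTRODUCTION

A black-and-white picture corrupted by noise can be partly repaired because neighboring pixels tend to agree. In the Bayesian approach this tendency is described by a ferromagnetic Ising prior [1]. The posterior is then an Ising model in random fields. The receiver has to choose its temperature and field strength, and would like to know the cost of a wrong choice.

A common choice is the ground state, or maximum *a posteriori* (MAP) estimate, which Greig, Porteous and Seheult [2] computed exactly by a minimum cut. Marroquin, Mitter and Poggio [3] observed that the mean number of wrong pixels is minimized instead by thresholding the posterior mean. Pryce and Bruce [4] compared the two methods from the standpoint of statistical mechanics.

Nishimori and Wong [5] expressed this optimality as an inequality: no choice of parameters gives a larger overlap than the true one. Using self-averaging of local fields, they also found that in mean-field systems equality holds along a line which reaches the MAP limit. They noted nearly optimal ridges in the numerical data of Refs. [3,4], and left open whether the line exists in finite dimensions.

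Later studies extended the infinite-range solution to gray levels [6] and to active supervision [7]. Sun, Wan, Jian and Yao [8] recently treated incorrect parameters for bond measurements, by replica field theory and simulation. Lee, Mukherjee and Mukherjee [9] analyzed parameter estimation for Gaussian observations of Ising labels. Rigorous mean-field approximations are known for free energies at large valency [10,11], for reflection-positive lattice models [12], and for fluctuations under connectivity or high-temperature conditions [13,14]. To our knowledge, the overlap lost at finite valency has not been determined. We determine its order here on all regular graphs, without replicas or any assumption of self-averaging.

Section II sets up the problem and states a strict form of the inequality of Ref. [5]. Section III gives the two-sided bound around the mean-field line and the exact amplitude on the hypercubic lattice. Section IV discusses the scope of the results. The proofs are in the Appendices.

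## II. GENERAL FORMULATION

### A. Gaussian channel

The pixels $\xi_i=\pm1$ occupy the $N$ sites of a finite simple graph in which each site has $z\ge1$ neighbors. Put $P_{ij}=1/z$ for neighbors and $P_{ij}=0$ otherwise. The source has probability
$$
\frac1{Z(\beta)}\exp\Big(\frac\beta z\sum_{\langle ij\rangle}\xi_i\xi_j\Big)=\frac{e^{\beta\,\xi\cdot P\xi/2}}{Z(\beta)},\qquad \beta>0 , \tag{1}
$$
where $\beta$ is the $\beta_s$ of Ref. [5]. The output is $\tau_i=a\xi_i+\tau g_i$, with $a,\tau>0$ and independent standard Gaussian variables $g_i$. Writing $\beta_\tau=a/\tau^2$ and $\gamma=a^2/\tau^2$, we rescale it to
$$
X_i=\beta_\tau\tau_i=\gamma\xi_i+\sqrt\gamma\,g_i . \tag{2}
$$

The receiver uses $\beta_m\ge0$ and $h>0$ in place of $\beta$ and $\beta_\tau$. The resulting Boltzmann factor is $e^{-sH}$, with
$$
H(\sigma)=-\frac\rho2\,\sigma\cdot P\sigma-X\cdot\sigma,\qquad s=\frac h{\beta_\tau},\qquad \rho=\frac{\beta_m}s . \tag{3}
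$$
The restored pixel is ${\rm sgn}\langle\sigma_i\rangle$. The true parameters are $(s,\rho)=(1,\beta)$. We allow $0<s\le\infty$, where $s=\infty$ denotes the MAP estimate, the almost surely unique minimizer of $H$. We write $f(x)=\tanh sx$, and $f(x)={\rm sgn}\,x$ when $s=\infty$.

### B. Overlap

Let $E$ denote the average over source and noise. The overlap and its loss are
$$
M(s,\rho)=\frac1N\sum_iE\,\xi_i\,{\rm sgn}\langle\sigma_i\rangle,\qquad L(s,\rho)=M(1,\beta)-M(s,\rho). \tag{4}
$$
The inequality of Ref. [5] reads $L\ge0$.

Our first result is proved in Appendix B. *For all $\beta,\gamma>0$ and every $(s,\rho)\ne(1,\beta)$ there is $c>0$ such that, for every $z$ and every $z$-regular graph,*
$$
L(s,\rho)\ge\frac cz . \tag{5}
$$
*If $s\neq1$, the same $c=c(\beta,\gamma,s)$ serves for all $\rho\ge0$.*

Since $c$ does not depend on $N$, the true parameters remain the only maximizer in the thermodynamic limit. On the periodic square lattice, for example, the best MAP estimate misclassifies a strictly larger fraction of pixels than the posterior mean. This holds at every source temperature, including the critical one.

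## III. IMAGE RESTORATION NEAR THE MEAN-FIELD LINE

### A. Ridge of nearly optimal performance

Suppose now that $\beta>1$. Let $m_0>0$ solve $m_0=\tanh\beta m_0$, and put $b=\beta m_0$. A single pixel in a field $u$ produces an output with density $p(x|u)$, and we define
$$
p(x|u)=\frac{e^{-\gamma/2-x^2/2\gamma}}{\sqrt{2\pi\gamma}}\,\frac{\cosh(x+u)}{\cosh u},\qquad
F(y,u)=\int f(x+y)\,p(x|u)\,dx . \tag{6}
$$
In these variables the line of Ref. [5] is
$$
\rho=\bar\rho(s)\equiv\frac bm,\qquad m=F(b,b). \tag{7}
$$
At $s=1$ one has $m=m_0$ and $\bar\rho=\beta$.

The second result is proved in Appendices C and D. *For $\beta>1$, $\gamma>0$ and $s\in(0,\infty]$ with $s\ne1$, there are $c,C>0$ depending only on $\beta,\gamma,s$ such that, for every $\rho\geq0$, every $z$ and every $z$-regular graph,*
$$
c\Big(\min\{1,(\rho-\bar\rho)^2\}+\frac1z\Big)\le L(s,\rho)\le C\Big(\min\{1,(\rho-\bar\rho)^2\}+\frac1z\Big). \tag{8}
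$$

The order $1/z$ in Eq. (5) is therefore exact. The loss has this order precisely when $\rho$ lies within $O(z^{-1/2})$ of the line. Letting $z\to\infty$ proves the mean-field statement of Ref. [5] with its rate of convergence, and shows that no other $\rho$ is asymptotically optimal. In the infinite-range model the loss on the line is of order $1/N$. No connectivity is assumed, so Eq. (8) also covers sources which break up into many domains.

### B. The hypercubic lattice

Consider the periodic $d$-dimensional hypercubic lattice of even side $\ell\ge4$, so that $z=2d$. Put $\lambda=\bar\rho\,\partial_yF(b,b)$. Appendix C shows that $0<\lambda<1$.

The third result is proved in Appendix E. *Fix $\beta>1$, $\gamma>0$ and $s\in(0,\infty]$. As $d\to\infty$, uniformly in $\ell$ and for bounded $r$,*
$$
z\,L\Big(s,\bar\rho+\frac r{\sqrt z}\Big)=A(s)+p(-b|b)\,\frac{m^2r^2}{(1-\lambda)^2}+o(1), \tag{9}
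$$
*where*
$$
A(s)=b^2\,p(-b|b)\int\Big(\frac{f(x+b)}m-\frac{\tanh(x+b)}{m_0}\Big)^2p(x|b)\,dx . \tag{10}
$$

The amplitude $A(s)$ vanishes only at $s=1$. By Eq. (8), only bounded $r$ can compete for the minimum of the loss. Hence
$$
\inf_{\rho\ge0}L(s,\rho)=\frac{A(s)+o(1)}{2d}. \tag{11}
$$
With $f={\rm sgn}$, this is the exact leading cost of using the best ground state in place of the posterior mean.

## IV. DISCUSSIONS

Equation (10) shows why the line disappears. Each pixel is decided by comparing its own output with a threshold supplied by its neighbors. Tuning $\rho$ gives this threshold the correct mean, which is all that matters at infinite valency. Its fluctuation of order $z^{-1/2}$ also carries information, and is correct only if the outputs of the neighbors are passed through the correct nonlinear function. A change of $\rho$ cannot repair the shape of that function.

The continuous output of the channel is essential. In the binary symmetric channel $X_i=\pm\beta_\tau$. If $\beta$ and $\rho$ are both smaller than $\beta_\tau$, the bound (A1) shows that the true and the incorrect parameters both return the received image unchanged. A whole region is then optimal, so Eq. (5) cannot hold for that channel in general.

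We have not treated the additional exchange data considered in Ref. [5]. We have also not optimized the constants in Eqs. (5) and (8), so the gap in two dimensions, though positive, may be numerically small.

## APPENDIX A: CAVITY FIELDS

Square brackets $[\cdots]$ denote $E$ together with an average over a uniformly chosen site $i$ and a uniformly chosen neighbor $j$. We put $\|u\|_p=[|u_i|^p]^{1/p}$. The matrix $P$ is a contraction in these norms.

The symbol $\int Dg_k$ averages over $g_k$ alone, at fixed $\xi$. The symbol $E_i$ averages over $(\xi_i,X_i)$ conditionally on all other such pairs. Under $E_i$ the density of $X_i$ is $p(x|B_i)$, where
$$B_i=\beta(P\xi)_i .$$
A star marks a quantity evaluated at $(s,\rho)=(1,\beta)$. Positive constants $c,C$ may change from line to line. They depend on $\beta,\gamma,s$ and on an upper bound $R$ for $\rho$, which is fixed in Appendix B, but never on $z$ or the graph.

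Summing over all spins except $\sigma_i$ gives
$$
\mu_i\equiv\langle\sigma_i\rangle=f(X_i+\theta_i),\qquad|\theta_i|\le\rho, \tag{A1}
$$
where $\theta_i$ is a function of the $X_k$ with $k\ne i$. Summing over all spins except $\sigma_i$ and $\sigma_k$ gives a weight proportional to
$$\exp s\{\kappa_{ik}\sigma_i\sigma_k+(X_i+y_i)\sigma_i+(X_k+y_k)\sigma_k\}.$$
Here $\kappa_{ik},y_i,y_k$ depend on neither $X_i$ nor $X_k$, and
$$
\kappa_{ik}\ge\rho P_{ik},\qquad|y_k|+\kappa_{ik}\le\rho . \tag{A2}
$$
The first bound is the FKG inequality [15], applied with the direct bond removed: increasing functions have nonnegative covariance in a ferromagnet with arbitrary fields. The second bound, like that in (A1), holds because one spin flip changes the interaction energy by at most $2\rho$.

Summing over $\sigma_k$ as well, we obtain
$$
\theta_i=y_i+\frac12\int_{-\kappa_{ik}}^{\kappa_{ik}}f(X_k+y_k+t)\,dt,\qquad
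\chi_{ik}\equiv\frac{\partial\theta_i}{\partial X_k}=\frac{f(X_k+y_k+\kappa_{ik})-f(X_k+y_k-\kappa_{ik})}2 . \tag{A3}
$$
Thus $\theta_i$ is nondecreasing in $X_k$ and varies by at most $2\kappa_{ik}$. Also,
$$
\langle\sigma_i\sigma_k\rangle-\mu_i\mu_k=(1-\mu_i^2)\chi_{ik},\qquad c\kappa_{ik}\le\int Dg_k\,\chi_{ik}\le C\kappa_{ik}. \tag{A4}
$$

Replace $\sigma_i$ by a fixed number $t\in[-1,1]$ and denote the thermal average by $\langle\cdot\rangle_t$. Then $\theta_i=\frac\rho2\int_{-1}^1\langle(P\sigma)_i\rangle_t\,dt$. The integrand is nondecreasing by FKG, and $(P\mu)_i$ lies between its end values. Hence
$$
|\theta_i-\rho(P\mu)_i|\le2\rho D_i,\qquad D_i=\sum_jP_{ij}\chi_{ij}. \tag{A5}
$$
These formulas extend to $s=\infty$, for almost every $X$, by taking the limit. For all $s$,
$$
\int Dg_i\,|f(X_i+y)-f(X_i+y')|\le C|y-y'| . \tag{A6}
$$

We combine FKG with Gaussian integration by parts, as Chatterjee [16] did for the random-field model. Let $W_i=\sqrt z\,(Pg)_i$, a standard Gaussian variable independent of $\xi$. For $u$ Lipschitz in $X$,
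$$
E\frac{\partial u}{\partial X_k}=\frac{E\,g_ku}{\sqrt\gamma},\qquad\sum_jP_{ij}E\frac{\partial u}{\partial X_j}=\frac{E\,W_iu}{\sqrt{\gamma z}} . \tag{A7}
$$
Take $u=\theta_i-B_i$ and define $V=\|\theta-B\|_2^2$. The Schwarz and Bessel inequalities give
$$
\|D\|_1\le\sqrt{\frac V{\gamma z}},\qquad\sum_{k\ne i}(E\chi_{ik})^2\le\frac{E(\theta_i-B_i)^2}\gamma . \tag{A8}
$$

Finally, the true posterior mean of $\xi_i$ is $\tanh(X_i+\theta_i^*)$, and the density of $X_i$ given the other outputs is $p(x|\theta_i^*)$. The two restorations differ when $-X_i$ lies between $\theta_i$ and $\theta_i^*$. With $\Delta=\theta-\theta^*$, this gives
$$
L=\Big[2\int_0^{\Delta_i}\tanh t\;p(-\theta_i^*-t|\theta_i^*)\,dt\Big]=\big[p(-\theta_i^*|\theta_i^*)\Delta_i^2+O(|\Delta_i|^3)\big]. \tag{A9}
$$
Since $|\theta_i^*|\le\beta$, the loss lies between two positive multiples of $[\min(\Delta_i^2,1)]$, with constants depending only on $\beta,\gamma$. For $\rho\le R$ we therefore have
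$$
c\|\Delta\|_2^2\le L\le C\|\Delta\|_2^2 . \tag{A10}
$$

## APPENDIX B: THE STRICT INEQUALITY

### 1. Large $\rho$

The constants in this step do not depend on $\rho$. One of the two uniform configurations has $H\le-\rho N/2$, and the entropy is at most $N\ln2$. Thus $\langle H\rangle\le-\rho N/2+(N\ln2)/s$, which implies
$$[|\mu_i-\mu_j|]\le[1-\langle\sigma_i\sigma_j\rangle]\le C/\rho .$$
The event $\{X_i>\beta+2,\ X_j<-\beta-2\}$ has probability at least some $p_1(\beta,\gamma)>0$. On this event, either $\max(|\Delta_i|,|\Delta_j|)\ge1$ or $\mu_i-\mu_j\ge2f(1)$. Hence $2[\mathbf 1\{|\Delta_i|\ge1\}]\ge p_1-C/\rho$.

We can therefore fix $R=R(\beta,\gamma,s)\ge\beta$ such that $L\ge c$ for all $\rho\ge R$. When $\beta>1$ we also require $R\geq\bar\rho+1$. From now on $\rho\le R$.

### 2. The case $s\ne1$

We construct a smooth function $w$ of compact support such that, for all $|y|\le R$,
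$$
\int w(x)\,{\rm sech}^2(x+y)\,dx\ge1,\qquad\int w(x)f'(x+y)\,dx\le0 . \tag{B1}
$$
For $s=\infty$ we have $f'=2\delta$, and a large nonnegative bump supported in $(R,\infty)$ will do.

For finite $s$, take a nonnegative bump $w_0$ on $[0,1]$ and let $w_T(x)=w_0(x-T)$. For $T\geq0$, the two integrals of $w_T$ lie between positive multiples of $e^{-2T}$ and of $e^{-2sT}$ respectively. For large $T$, a large positive multiple of
$${\rm sgn}(s-1)\big(e^{(1+s)T}w_T-w_0\big)$$
therefore satisfies (B1).

Let $\varphi_\gamma$ be the centered Gaussian density of variance $\gamma$, and set $Y_j=-w'(X_j)/\varphi_\gamma(X_j-\gamma\xi_j)$. Given $\xi$, these variables are independent, centered and bounded. They satisfy $\int Dg_j\,Y_ju=\int w\,(\partial u/\partial X_j)\,dX_j$. For a neighbor $j$ of $i$, Eqs. (A2), (A3) and (B1) give
$$E\,Y_j\theta_i^*\ge\beta/z,\qquad E\,Y_j\theta_i\le0 .$$
Sum over the $z$ neighbors and apply the Schwarz inequality. This yields $\beta\le(Cz\,E\Delta_i^2)^{1/2}$, and (A10) proves Eq. (5) uniformly in $\rho$.

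### 3. The case $s=1$, $\rho\ne\beta$

Here constants may depend on $\rho$. We have $|\mu_j-\mu_j^*|\le|\Delta_j|$ and $(\rho-\beta)\theta^*=\rho\theta^*-\beta\theta+\beta\Delta$. Equation (A7) gives $\|D\|_1\le\|D^*\|_1+C\|\Delta\|_2$. Applying (A5) to both systems, we find
$$
|\rho-\beta|\,\|\theta^*\|_1\le C\|\Delta\|_2+C\|D^*\|_1 .
$$
Splitting $[W_i\theta_i^*]$ at $|W_i|=z^{1/4}$ in (A7) gives $\|D^*\|_1\le Cz^{-1/4}\|\theta^*\|_1+C/z$.

In the other direction, integration by parts gives
$$[2W_ie^{-W_i^2/2}\theta_i^*]=\sqrt{\gamma z}\,[e^{-W_i^2/2}\chi_{ij}^*].$$
The event $\{|W_i|\le2,\ |g_j|\le2\}$ has probability at least $1/2$, and on it $\chi_{ij}^*\ge c/z$ by (A2) and (A3). So $\|\theta^*\|_1\ge cz^{-1/2}$. Together these bounds give $\|\Delta\|_2\ge cz^{-1/2}$ for all $z$ above some $z_0$.

For $z\le z_0$, consider the event that $X_j\ge T$ at all neighbors of $i$. The integral formula preceding (A5) then gives $\rho\tanh(T-\rho)\le\theta_i\le\rho$, and similarly for $\theta_i^*$ with $\beta$ in place of $\rho$. For a large fixed $T$ this implies $|\Delta_i|\ge|\rho-\beta|/2$. The event has probability at least $c^{z_0}$, which completes the proof of Eq. (5).

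## APPENDIX C: THE SOURCE AND THE SINGLE-SITE PROBLEM

From here on $\beta>1$. Let $S(t)$ be the entropy of a spin with mean $t$.

### 1. Local fields of the source

Put $\psi(\beta)=S(m_0)+\beta m_0^2/2$. We prove that on every $z$-regular graph
$$
[(|B_i|-b)^2]+[(B_i-B_j)^2]\le\frac Cz,\qquad0\le\frac{\ln Z(\beta)}N-\psi(\beta)\le\frac Cz . \tag{C1}
$$
We reveal a random set of spins, as in the pinning and correlation-rounding methods [11,17]. Using two different estimates of the local field avoids a factor $\ln z$.

Order the sites by independent uniform labels in $[0,1]$ and apply the chain rule for entropy. The entropy of $\xi$ becomes $\sum_i\int_0^1dq$ of the entropy of $\xi_i$ conditional on $(U,\xi_U)$. Here $U$ contains each other site independently with probability $q$.

Let $\hat B$ be any estimate of $B_i$ made from $(U,\xi_U)$, and put $t_i=\tanh B_i=E_i\xi_i$. The conditional entropy is at most
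$$
E(\ln2\cosh\hat B-\hat B\,t_i)\le E\,S(t_i)+\tfrac12E(\hat B-B_i)^2 .
$$

Fix $q_0\in(0,1)$. For $q\ge q_0$ use $\hat B=(\beta/q)\sum_{j\in U}P_{ij}\xi_j$, whose mean square error is at most $\beta^2/qz$.

For $q<q_0$ use $\pm b$, according to the sign of the same sum. If $|B_i|\ge b/2$, Bernstein's inequality shows that this sign differs from that of $B_i$ with probability at most $2e^{-cqz}$. If $|B_i|<b/2$, the error is at most $3\,||B_i|-b|$. The mean square error is thus at most $9E(|B_i|-b)^2+Ce^{-cqz}$.

Write $v=[(|B_i|-b)^2]$. Integration over $q$ bounds the entropy per site by
$$[S(t_i)]+5q_0v+C(1+|\ln q_0|)/z .$$

Flipping $\xi_j$ changes $t_i$ by at most $2\beta/z$, so $[\xi_i\xi_j]=[t_i\xi_j]=[t_it_j]+O(1/z)$. The function $S(\tanh y)+\frac\beta2\tanh^2y$ has derivative $(\beta\tanh y-y)\,{\rm sech}^2y$. It is therefore at most $\psi-c_1(|y|-b)^2$ on $[-\beta,\beta]$, for some $c_1>0$. Adding entropy and energy gives
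$$
\frac{\ln Z}N\le\psi-(c_1-5q_0)v-\frac\beta4[(t_i-t_j)^2]+\frac{C(1+|\ln q_0|)}z .
$$
The product trial state with magnetization $m_0$ gives $\ln Z\ge N\psi$. Choosing a fixed $q_0\le c_1/10$ proves (C1).

### 2. Stability of the solution on the line

The function $F(y,u)$ is smooth, strictly increasing in $y$, and satisfies $F(-y,-u)=-F(y,u)$. Abbreviate $F(y)=F(y,b)$. We claim that
$$
F(y)>yF'(y)\quad(0\le y\le b),\qquad F(b)>bF'(y)\quad(y\ge b). \tag{C2}
$$

The logistic distribution is a scale mixture of centered Gaussians [18]. Hence $F$ is a positive mixture of the functions
$$e^bk\big((y+\gamma)/\omega\big)+e^{-b}k\big((y-\gamma)/\omega\big),\qquad k(x)={\rm erf}(x/\sqrt2),\quad \omega^2\ge\gamma .$$
Both claims are linear in $F$, so it suffices to treat one such function.

Put $x=y/\omega$, $b'=b/\omega$ and $\gamma'=\gamma/\omega$. Since $\gamma'b'\le b$, the function is a nonnegative combination of $k(x+\gamma')$ and
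$$G(x)=e^{\gamma'b'}k(x+\gamma')+e^{-\gamma'b'}k(x-\gamma').$$
The first of these is concave on $x\ge0$ and positive at $0$, so it satisfies both claims.

For the second, let $\varphi$ be the standard Gaussian density. Then
$$
G(0)=2k(\gamma')\sinh\gamma'b',\qquad G'(x)=4\varphi(x)e^{-\gamma'^2/2}\cosh\gamma'(x-b').
$$
So $G$ is concave on $[0,b']$. This gives the first claim, and also $G(b')/b'\ge2\gamma'k(\gamma')+G'(b')$. For $x\ge b'$ we have $G'(x)\le4\varphi(b')$, and therefore
$$
G'(x)-G'(b')\le4\varphi(0)(1-e^{-\gamma'^2/2})=4\int_0^{\gamma'}t\varphi(t)\,dt<2\gamma'k(\gamma').
$$
This proves the second claim.

It follows that $m>0$ and $0<\lambda<1$, and that $\bar\rho F(y)-y$ has the sign of $b-y$ for $y\ge0$. Define
$$
\Phi(y)=\int_0^yF-\frac{y^2}{2\bar\rho},\qquad\Psi(y)=\int_0^yF-yF(y)+\frac{\bar\rho}2F(y)^2 .
$$
Since $b>0$, we have $F(y)+F(-y)>0$, so $\Phi(y)>\Phi(-y)$ for $y>0$. Thus $b$ is the unique global maximizer of $\Phi$.

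Convexity of $\int_0^yF$ gives $\Psi(y)\le\Phi(\bar\rho F(y))$, with equality at $y=b$. So $b$ is also the unique global maximizer of $\Psi$. Moreover $\Psi'=(\bar\rho F-y)F'$ and $\Psi''(b)=(\lambda-1)F'(b)<0$. By compactness there is $\epsilon_0>0$ such that
$$
\Psi(b+\epsilon\,{\rm sgn}\,t)-\Psi(b+t)\ge c(t^2-\epsilon^2)\qquad(0\le\epsilon\le\epsilon_0,\ \ \epsilon\le|t|\le R+\beta). \tag{C3}
$$

## APPENDIX D: THE TWO-SIDED BOUND

### 1. A trial state

Fix $\epsilon\in[0,\epsilon_0]$. Equation (8) needs only $\epsilon=0$; positive $\epsilon$ is used in Appendix E. Let $\theta_i'$ be the point of $[B_i-\epsilon,B_i+\epsilon]$ nearest to $\theta_i$. Define
$$
u_i=\theta_i'-\theta_i,\qquad\mu_i'=f(X_i+\theta_i'),\qquad\alpha_i=\mu_i'-\mu_i .
$$
The $E_i$-averages of $\mu_i,\mu_i',\alpha_i$ are $x_i=F(\theta_i,B_i)$, $x_i'=F(\theta_i',B_i)$ and $\bar\alpha_i=x_i'-x_i$.

At fixed $(\xi,X)$, draw $\sigma$ from the Gibbs state. Reset each spin independently to ${\rm sgn}\,u_i$, with the probability $\pi_i$ that changes its mean to $\mu_i'$. Explicitly, $\pi_i=|\alpha_i|/(1-\mu_i\,{\rm sgn}\,u_i)$, with $\pi_i=0$ if $\alpha_i=0$.

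This operation multiplies the covariance of two spins by $(1-\pi_i)(1-\pi_j)\geq1-\pi_i-\pi_j$, and $\pi_i(1-\mu_i^2)\le2|\alpha_i|$. Because it acts independently on each site, it cannot increase the relative entropy between the state and the product of its marginals. The entropy therefore changes by at least $\sum_i\{S(\mu_i')-S(\mu_i)\}$.

The Gibbs state minimizes the free energy. Using (A4), we obtain
$$
0\ge[e_i(\theta_i')-e_i(\theta_i)]+\frac\rho2[\alpha_i(\mu_j+\mu_j')]-2\rho[|\alpha_i|\chi_{ij}], \tag{D1}
$$
where $e_i(y)=X_if(X_i+y)+S(f(X_i+y))/s$. At $s=\infty$ the entropy term is absent. Since $e_i(y)=s^{-1}\ln2\cosh s(X_i+y)-yf(X_i+y)$, we have for all $s$
$$
\frac d{dy}E_ie_i(y)=-y\,\partial_yF(y,B_i). \tag{D2}
$$

### 2. Decoupling of neighbors

Let $\mathcal A_{ij}$ be the event that $|\theta_i-B_i|>\epsilon$ for some value of $(\xi_j,X_j)$. It depends only on sites other than $i$ and $j$. Outside it, $\alpha_i=\bar\alpha_i=0$ for all values of the variables at $i$ and $j$. Put
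$$\mathcal E=[(\kappa_{ij}+z^{-1})\mathbf 1_{\mathcal A_{ij}}].$$
By (A4), the last term of (D1) is $O(\mathcal E)$. We next show that
$$
[\alpha_i(\mu_j+\mu_j')]=[\alpha_i(x_j+x_j')]+O(\mathcal E)=[\bar\alpha_i(x_j+x_j')]+O(\mathcal E). \tag{D3}
$$

For the first equality, note that $\mu_j+\mu_j'-x_j-x_j'$ is bounded and has zero $E_j$-average. We may thus subtract from $\alpha_i$ its value at $(\xi_j,X_j)=(1,0)$. This substitution moves $\theta_i$ and $\theta_i'$ by at most $2\kappa_{ij}+2\beta/z$, and (A6) bounds the difference.

For the second equality, $\alpha_i-\bar\alpha_i$ is bounded, vanishes outside $\mathcal A_{ij}$, and has zero $E_i$-average. Also, $x_j+x_j'$ varies by at most $C(\kappa_{ij}+z^{-1})$ with $(\xi_i,X_i)$. This proves (D3).

Since $\bar\alpha\cdot P\bar\alpha\le\bar\alpha\cdot\bar\alpha$, we have
$$[\bar\alpha_i(x_j+x_j')]\ge[2\bar\alpha_i(Px')_i-\bar\alpha_i^2].$$
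If $u_i>0$, then $\theta_i'=B_i-\epsilon$, and so $x_j'\ge F(B_j-\epsilon,B_j)\ge x_i'-C|B_i-B_j|$. The case $u_i<0$ is symmetric. Define
$$
\Omega_i=\big||B_i|-b\big|+\sum_jP_{ij}|B_i-B_j|+|\rho-\bar\rho| .
$$
The last average in (D3) is then at least $[x_i'^2-x_i^2-C|u_i|\Omega_i]$. Inserting this and (D2) in (D1) gives
$$
\Big[\int_{\theta_i}^{\theta_i'}\{\rho F(y,B_i)-y\}\,\partial_yF(y,B_i)\,dy\Big]\le C[|u_i|\Omega_i]+C\mathcal E .
$$

If $B_i\ge0$, the integrand at $y=B_i+t$ equals $\Psi'(b+t)+O(\Omega_i)$. By (C3), the integral is at least $c|u_i|(|u_i|+\epsilon)-C|u_i|\Omega_i$. The same bound holds for $B_i<0$ by the symmetry of $F$. Completing the square yields
$$
\big\|(|\theta-B|-\epsilon)_+\big\|_2^2\le C\|(\Omega-c\epsilon)_+\|_2^2+C\mathcal E . \tag{D4}
$$

### 3. Proof of Eq. (8)

Set $\epsilon=0$. Equations (A4) and (A8) give $\mathcal E\le C\sqrt{V/z}+1/z$, and (C1) bounds $\|\Omega\|_2$. Solving (D4) for $V$, we obtain
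$$
V\le C\big((\rho-\bar\rho)^2+1/z\big),\qquad V^*\le C/z . \tag{D5}
$$
The second bound is the first one applied at $(1,\beta)$. Since $\|\Delta\|_2^2\le2V+2V^*$, Eq. (A10) gives the upper bound in Eq. (8).

For the lower bound, multiply (A5) by $B_i$ and average. Since $B_i$ varies by at most $2\beta/z$ with $\xi_j$, we have $[B_i\mu_j]=[B_ix_j]+O(1/z)$. By (A8) and (C1) we then find
$$b^2=\rho\,bm+O(\sqrt V+z^{-1/2}).$$
As $\sqrt V\le\|\Delta\|_2+\sqrt{V^*}$, it follows that $(\rho-\bar\rho)^2\le C(L+1/z)$. Together with Eq. (5), this is the lower bound.

For $\rho\ge R$, both bounds follow from $c\le L\le2$.

## APPENDIX E: THE AMPLITUDE ON THE HYPERCUBIC LATTICE

Take any sequence with $d\to\infty$, even sides $\ell\ge4$, and $\rho=\bar\rho+r/\sqrt z$ with $r$ bounded. Constants may depend on the bound for $r$. By (D5), $V=O(1/z)$.

Two distinct sites have at most two common neighbors, so $(P^4)_{ii}=\sum_k(P^2)_{ik}^2\le3/z^2$. Define
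$$\zeta_j=\xi_j-\tanh B_j,\qquad n_j=f(X_j+B_j)-F(B_j,B_j).$$
The lattice is bipartite. Given $\xi$ on one sublattice, the pairs $(\zeta_j,n_j)$ on the other are independent, bounded and centered. Hence
$$
\|P\zeta\|_4+\|Pn\|_4=O(z^{-1/2}),\qquad\|P^2\zeta\|_2+\|P^2n\|_2=O(z^{-1}). \tag{E1}
$$

### 1. Order of the source

Let $\bar\xi=N^{-1}\sum_i\xi_i$, and let $\eta=\pm1$ be its sign, with $\eta=1$ at zero. We show that
$$
\|B-b\eta\|_4=O(z^{-1/2}). \tag{E2}
$$
As in Biskup and Chayes [12], the tool is reflection positivity. Gaussian domination [19] states that on this lattice, for every real vector $w$ with $\sum_iw_i=0$,
$$E\,e^{w\cdot\xi}\le\exp\{w\cdot(1-P)^{-1}w/2\beta\}.$$
It implies $\|P\xi-\bar\xi\|_4\le C\sqrt\Gamma$, where
$$
\Gamma=\frac1N\sum_{k\ne0}\frac{\hat P(k)^2}{1-\hat P(k)},\qquad\hat P(k)=\frac1d\sum_{l=1}^d\cos k_l .
$$

Wave vectors with $\hat P\le1/2$ contribute at most $2/z$. The others form a fraction at most $e^{-d/8}$, by Hoeffding's inequality. Each $k\ne0$ is nonzero on one of the $d$ cyclic blocks of five consecutive coordinates. The Riemann sums of $|k|^{-4}$ in five dimensions are bounded uniformly in $\ell$, so $N^{-1}\sum_{k\ne0}(1-\hat P)^{-2}\le Cd^3$. The Schwarz inequality now gives
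$$\Gamma\le2/z+Cd^{3/2}e^{-d/16}\le C/z .$$

Combining this with $P\xi-P\tanh B=P\zeta$ and (E1), we get $\|\bar\xi-\tanh\beta\bar\xi\|_4=O(z^{-1/2})$. When $|\bar\xi|\ge m_0/2$, we have $||\bar\xi|-m_0|\le C|\bar\xi-\tanh\beta\bar\xi|$. It remains to show that $|\bar\xi|<m_0/2$ has probability $O(z^{-2})$.

On this event, either $N^{-1}\sum_i|(P\xi)_i-\bar\xi|>m_0^2/4$ or $\xi\cdot P\xi<Nm_0^2/2$. The first alternative has probability $O(z^{-2})$ by the fourth-moment bound. The second has probability at most $e^{tNm_0^2/4}Z(\beta-t)/Z(\beta)$ for any $t>0$. By (C1) and $\psi'(\beta)=m_0^2/2$, this is at most $e^{-cN}$ for a small fixed $t$ and large $z$. This proves (E2).

### 2. Uniform integrability

Take $\epsilon=K/\sqrt z$ in (D4), with $K\ge1$ fixed and $z$ large. By (E2), the first term on the right is at most $C/(zK^2)$.

To estimate $\mathcal E$, let $X_j$ run over $[-R-1,R+1]$ at fixed $\xi$. By (A2) and (A3), $\theta_i$ sweeps an interval of length at least $2f(1)\kappa_{ij}$. Put $\epsilon'=f(1)\epsilon/16$. On $\mathcal A_{ij}$, at least half of this interval is farther than $\epsilon'$ from $B_i$:

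- If $\kappa_{ij}>\epsilon/8$, this follows from the length of the interval.
- If $\kappa_{ij}\le\epsilon/8$, the whole interval is at distance at least $\epsilon-2\kappa_{ij}-2\beta/z\ge\epsilon/2$.

The density of $X_j$ is bounded below on this range, and $1/z\le C\kappa_{ij}$ by (A2). Therefore
$$\mathcal E\le C[\chi_{ij}\mathbf 1\{|\theta_i-B_i|>\epsilon'\}].$$
Apply (A7) to ${\rm sgn}(\theta_i-B_i)(|\theta_i-B_i|-\epsilon')_+$. The Hölder and Chebyshev inequalities give
$$\mathcal E\le Cz^{-1/2}V^{1/2}(V/\epsilon'^2)^{1/4}\le C/(z\sqrt K).$$

Thus $\limsup z\|(|\theta-B|-K/\sqrt z)_+\|_2^2\le C/\sqrt K$. The variables $z(\theta_i-B_i)^2$ are therefore uniformly integrable along the sequence. The same holds for the true parameters, and hence for $z\Delta_i^2$.

### 3. Linearization

Write $\simeq$ for equality up to $o(z^{-1/2})$ in $\|\cdot\|_1$. Put $\delta=\theta-b\eta$ and $\nu=B-b\eta$. Both are $O(z^{-1/2})$ in $\|\cdot\|_2$, so quadratic terms in them are negligible in this sense.

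Expanding $B=\beta P(\zeta+\tanh B)$ gives $\nu\simeq\beta P\zeta+\beta(1-m_0^2)P\nu$. Apply $P$ and use (E1). Since $\beta(1-m_0^2)<1$ and $P$ is a contraction, $P\nu\simeq0$.

Next let $w=\mu-x-n$. It is bounded, has $E_jw_j=0$, and satisfies $\|w\|_2^2\le C\sqrt V$ by (A6). For distinct sites $j,k$ on the same sublattice, the argument for (D3) gives $|E\,w_jw_k|\le CE\kappa_{jk}$. By (A4), (A8) and the Schwarz inequality,
$$
\|Pw\|_2^2=\frac1N\sum_{j,k}(P^2)_{jk}E\,w_jw_k\le\frac{C\sqrt V}z=O(z^{-3/2}).
$$
Thus $Pw\simeq0$.

By (A5) and (A8), $\theta\simeq\rho P\mu\simeq\rho P(x+n)$. Expanding $x_j=F(\theta_j,B_j)$ around $(b\eta,b\eta)$ gives
$$\delta\simeq\frac{rm\eta}{\sqrt z}+\bar\rho Pn+\lambda P\delta .$$
Since $\lambda<1$ and $P^2n\simeq0$, the solution is $\delta\simeq\bar\rho Pn+rm\eta/\{(1-\lambda)\sqrt z\}$. Subtracting the same relation at the true parameters, we find
$$
\Delta\simeq P(\bar\rho n-\beta n^*)+\frac{rm\eta}{(1-\lambda)\sqrt z}. \tag{E3}
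$$

After multiplication by $\sqrt z$, both sides have uniformly integrable squares, by the preceding subsection and (E1). So (E3) also holds up to $o(z^{-1/2})$ in $\|\cdot\|_2$.

The cross term in the squared norm of the right side is $O(N^{-1/2}z^{-1/2})$, because $\sum_jn_j$ and $\sum_jn_j^*$ have variance $O(N)$. It is negligible since $N\geq4^d$. Orthogonality on each sublattice, together with (E2), gives
$$
z\|P(\bar\rho n-\beta n^*)\|_2^2=\|\bar\rho n-\beta n^*\|_2^2\to b^2\int\Big(\frac{f(x+b)}m-\frac{\tanh(x+b)}{m_0}\Big)^2p(x|b)\,dx .
$$

Finally, $|\theta_i^*|\to b$ and $\Delta_i\to0$ in probability, and both are bounded. Uniform integrability of $z\Delta_i^2$ turns (A9) into $zL=p(-b|b)\,z\|\Delta\|_2^2+o(1)$. This is Eq. (9).
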